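\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\Ps}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Two series of maximal integral point sets]{A short maximality proof for two series of integral point sets over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A subset of the affine plane $\F_q^2$ is called integral if all its squared distances are squares in $\F_q$.
  Kiermaier and Kurz proved the maximality of two series of such sets, one built from a circle and one from a line.
  For $q\equiv 1\pmod 4$ their proofs rest on the classification of functions with few directions, on Weil's bound and on a computer check.

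  In this article we prove both theorems, for all odd $q$ and with the same exceptional orders, by counting zeros of polynomials.
  A single elementary lemma on products of four linear forms replaces all three tools.
\end{abstract}

\maketitle

\section{Introduction}

Point sets with integral distances are a classical subject of Euclidean geometry.
Following Dimiev \cite{Dimiev}, one may study them over a finite field $\F_q$ of odd order, where a distance counts as integral if the squared distance is a square in $\F_q$.
A basic task is then to find integral point sets in $\F_q^2$ which cannot be enlarged.

For $q\equiv 3\pmod 4$ these are the maximal cliques of the Paley graph of order $q^2$.
Baker, Ebert, Hemmeter and Woldar \cite{BEHW} constructed such a clique $\Ps_L$ from about half of a line and two further points.
Kiermaier and Kurz \cite{KK} extended this construction to $q\equiv 1\pmod 4$ and found a second one, $\Ps_C$, which consists of half of a circle and its center.
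They showed that $\Ps_C$ is maximal for $q\notin\{5,9\}$ and that $\Ps_L$ is maximal for $q\neq 9$ \cite[Theorems~27 and~29]{KK}.

The difficulty lies in the case $q\equiv 1\pmod 4$.
For $\Ps_C$, the proof in \cite{KK} applies the theorem of Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi \cite{BBBSS} and Ball \cite{Ball} on functions with few directions, followed by a case analysis.
For $\Ps_L$ it applies Weil's bound when $q\geq 25$ and a computer program when $q\in\{13,17\}$.
The later treatments of the circle in \cite{GKSV,GMS} concern Paley graphs, and so they cover these integral point sets only for $q\equiv 3\pmod 4$.
Brouwer, Goryainov, Shalaginov and Yip \cite{BGSY} study the line construction in arbitrary Desarguesian nets.
Their divisibility condition settles $\Ps_L$ for $q\equiv 3\pmod 4$.
The case $q\equiv 1\pmod 4$ appears as an example at the end of their Section~2, where the decisive verification is left to the reader.

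In this article we give a self-contained proof of both theorems.
It will turn out that for $q\equiv 1\pmod 4$ and $q>9$ they have a common reason.
In either construction, an additional point yields four linear forms whose product takes only square values.
We show by one count of zeros that such forms are proportional in pairs, and this determines the point.
For $q\equiv 3\pmod 4$ a few lines suffice.

\section{Definitions and basic properties}

Throughout, $q$ is an odd prime power and $m=\frac{q-1}{2}$.
We write $\square_q$ for the set of squares in $\F_q$, zero included, and put $\square_q^*=\square_q\setminus\{0\}$.
For $z\in\F_q^*$ we have $z^m=1$ if $z$ is a square, and $z^m=-1$ otherwise.
In particular, $-1$ is a square exactly for $q\equiv 1\pmod 4$.
In that case we fix $\omega\in\F_q$ with $\omega^2=-1$.

As in \cite{KK}, the point $(x,y)\in\F_q^2$ is written as the element $z=x+yi$ of the ring $\F_q[i]=\F_q[X]/(X^2+1)$.
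Its conjugate is $\bar z=x-yi$, and its \emph{norm} $N(z)=z\bar z=x^2+y^2$ is multiplicative.

\begin{definition}
  Points $a$ and $b$ are at \emph{integral distance} if $N(a-b)\in\square_q$.
  A set is \emph{integral} if any two of its points are at integral distance, and \emph{maximal} if moreover no larger integral set contains it.
  The \emph{unit circle} is the multiplicative group $\C_q=\{z\in\F_q[i]\mid N(z)=1\}$, and $H=\{\xi^2\mid\xi\in\C_q\}$ is its subgroup of squares.
\end{definition}

For $q\equiv 1\pmod 4$ the map $x+yi\mapsto(\alpha,\beta)=(x+\omega y,\,x-\omega y)$ is a ring isomorphism onto $\F_q\times\F_q$.
In these \emph{hyperbolic coordinates} the norm is $\alpha\beta$, so
\[
  \C_q=\{(s,s^{-1})\mid s\in\F_q^*\}\quad\mbox{and}\quad H=\{(s,s^{-1})\mid s\in\square_q^*\}.
\]
Thus $\C_q$ is cyclic of order $q-1$, and $\abs{H}=\frac{q-1}{2}$.

For $q\equiv 3\pmod 4$ the ring $\F_q[i]$ is the field $\F_{q^2}$, and $N(z)=z^{q+1}$ maps it onto $\F_q$.
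Thus $\C_q$ is cyclic of order $q+1$, and $\abs{H}=\frac{q+1}{2}$.
We will need the following well-known bound.

\begin{lemma}
  \label{lemma:bound}
  For $q\equiv 3\pmod 4$ an integral point set has at most $q$ points.
\end{lemma}

\begin{proof}
  Choose $\gamma$ with $N(\gamma)\notin\square_q$.
  The $q$ lines parallel to $\F_q\gamma$ cover the plane, and no two distinct points of one of these lines are at integral distance.
\end{proof}

\section{Products of four linear forms}

All forms below are homogeneous polynomials in $\F_q[X,Y]$.
Recall that a nonzero form of degree $m$ vanishes on at most $m$ of the $q+1$ lines through the origin.

\begin{lemma}
  \label{lemma:four}
  Let $q>9$ and let $\ell_1,\ell_2,\ell_3,\ell_4$ be nonzero linear forms whose product takes only values in $\square_q$.
  Then, after renumbering, $\ell_1$ is proportional to $\ell_2$ and $\ell_3$ is proportional to $\ell_4$.
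\end{lemma}

\begin{proof}
  Choose one nonzero vector on each line through the origin, and let $U$ be the set of chosen vectors at which no $\ell_j$ vanishes.
  Then $\abs{U}\geq q-3=2m-2$, and because of $m>4$ we get
  \begin{equation}
    \label{eq:size}
    \tfrac{2}{3}\abs{U}>m.
  \end{equation}
  For $u\in U$ the vector $\bigl(\ell_1(u)^m,\ldots,\ell_4(u)^m\bigr)$ has entries $\pm1$ with product $1$.
  So up to sign it is one of the four pairwise orthogonal vectors
  \[
    (1,1,1,1),\quad(1,1,-1,-1),\quad(1,-1,1,-1),\quad(1,-1,-1,1),
  \]
  which we call the \emph{type} of $u$.

  Assume that at least three types occur, and let $r=(r_1,r_2,r_3,r_4)$ be the rarest of those that occur.
  The form
  \[
    r_1\ell_1^m+r_2\ell_2^m+r_3\ell_3^m+r_4\ell_4^m
  \]
  takes the value $\pm4\neq0$ at the vectors of type $r$.
  By orthogonality it vanishes at all other vectors of $U$, and there are at least $\frac23\abs{U}$ of these.
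  Since the form has degree $m$, this contradicts~(\ref{eq:size}).

  So there are two distinct types $r$ and $r'$ such that every $u\in U$ has one of them.
  After renumbering, $r$ and $r'$ agree in the first two positions and differ in the last two.
  Then the forms $r_1\ell_1^m-r_2\ell_2^m$ and $r_3\ell_3^m-r_4\ell_4^m$ vanish on all of $U$, and by~(\ref{eq:size}) they are zero.
  Hence $\ell_1$ and $\ell_2$ have the same kernel, and so do $\ell_3$ and $\ell_4$.
\end{proof}

\begin{remark}
  \begin{enumerate}[(a)]
    \item The lemma fails for $q=9$.
    There $X^4-Y^4$ is a product of four pairwise non-proportional linear forms, and its values lie in $\F_3\subseteq\square_9$.
    \item We claim no novelty for the statement of Lemma~\ref{lemma:four}.
    For pairwise non-proportional forms the curve $Z^2=\ell_1\ell_2\ell_3\ell_4$ of genus one would have $2q-2$ rational points, which Hasse's bound \cite{Hasse} excludes for $q>9$.
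    The point is that the above count makes this bound unnecessary.
    The general idea of turning conditions on quadratic residues into zeros of polynomials built from $m$-th powers is classical, see R\'edei \cite{Redei} and Stepanov \cite{Stepanov}.
  \end{enumerate}
\end{remark}

\section{Maximal integral point sets over $\F_q$}

\subsection{The circle construction}

Let $\Ps_C=H\cup\{0\}$.
This set has $\frac{q+1}{2}$ points for $q\equiv 1\pmod 4$ and $\frac{q+3}{2}$ points for $q\equiv 3\pmod 4$.

\begin{theorem}[Kiermaier and Kurz, 2009 \cite{KK}]
  \label{thm:circle}
  The set $\Ps_C$ is integral, and it is maximal unless $q\in\{5,9\}$.
\end{theorem}

\begin{proof}
  Let $\xi,\eta\in\C_q$ and write $\xi\bar\eta=u+vi$ with $u,v\in\F_q$.
  Then $\xi^2-\eta^2=\xi\eta(\xi\bar\eta-\bar\xi\eta)=2v\,\xi\eta i$ has norm $(2v)^2$.
  As the points of $H$ have norm $1$, the set $\Ps_C$ is integral.
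  Now let $a$ be at integral distance from all points of $\Ps_C$.
  We have to show $a\in\Ps_C$.

  First let $q\equiv 3\pmod 4$, and assume $a\notin\Ps_C$.
  Multiplication by an element of $H$ preserves norms and maps $\Ps_C$ to itself.
  So every point of the coset $aH$ is at integral distance from all points of $\Ps_C$.
  Because of $N(a)\in\square_q$, this coset is itself integral.
  Hence $\{0\}\cup H\cup aH$ is an integral set of $q+2$ points, contrary to Lemma~\ref{lemma:bound}.

  Now let $q\equiv 1\pmod 4$ and $q>9$.
  Write $a=(\alpha,\beta)$ in hyperbolic coordinates and put
  \[
    h(s)=(s-\alpha)(\beta s-1).
  \]
  For $s\neq0$ we have $h(s)=-s\,N\bigl(a-(s,s^{-1})\bigr)$.
  Since $-1$ is a square,
  \begin{equation}
    \label{eq:h}
    h(s)\in\square_q\quad\mbox{for all }s\in\square_q^*.
  \end{equation}
  If $\alpha\beta=1$, then $h(s)=\beta(s-\alpha)^2$, so $\beta$ is a square and $a\in H$.

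  So let $\alpha\beta\neq1$.
  We claim that $s\,h(s)\in\square_q$ for all $s\in\F_q$.
  Otherwise, by~(\ref{eq:h}), there is a non-square $s$ with $h(s)\in\square_q^*$.
  Then
  \[
    s'=\frac{s-\alpha}{\beta s-1}=\frac{h(s)}{(\beta s-1)^2}
  \]
  lies in $\square_q^*$, whereas
  \[
    h(s')=\frac{s(1-\alpha\beta)}{\beta s-1}\cdot\frac{1-\alpha\beta}{\beta s-1}
  \]
  is a non-square.
  This contradicts~(\ref{eq:h}) and proves the claim.

  It follows that the product
  \[
    X\cdot Y\cdot(X-\alpha Y)\cdot(\beta X-Y)
  \]
  takes only square values: it equals $Y^4\,s\,h(s)$ with $s=X/Y$ for $Y\neq0$, and it vanishes for $Y=0$.
  By Lemma~\ref{lemma:four} its factors are proportional in pairs.
  The only possible partner of $X$ is $X-\alpha Y$, so the partner of $Y$ is $\beta X-Y$.
  Therefore $\alpha=\beta=0$, that is, $a=0$.
\end{proof}

\begin{remark}
  \begin{enumerate}[(a)]
    \item The integrality of $\Ps_C$ and the argument for $q\equiv 3\pmod 4$ follow \cite{KK}, see also \cite{GKSV}.
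    The map $s\mapsto s'$ is the classical involution which exchanges the two ends of each chord of $\C_q$ through $a$.
    \item The exceptions are necessary, as noted in \cite{KK}.
    For $q=5$ we have $\Ps_C=\{0,\pm1\}$, a proper subset of the integral line $\F_5$.
    For $q=9$ we have $\Ps_C=\{0,\pm1,\pm i\}$, a proper subset of $\F_3+\F_3i$, which is integral because of $\F_3\subseteq\square_9$.
  \end{enumerate}
\end{remark}

\subsection{The line construction}

Let
\[
  S=\{t\in\F_q\mid t^2+1\in\square_q\}\quad\mbox{and}\quad\Ps_L=S\cup\{i,-i\}.
\]
So $S$ consists of the points of the line $\F_q$ at integral distance from $i$.
The equation $(v-t)(v+t)=1$ has $q-1$ solutions $(t,v)$.
Each $t\in S$ belongs to two of them, except that a root of $t^2+1$ belongs to only one.
Hence $\Ps_L$ has $\frac{q+5}{2}$ points for $q\equiv 1\pmod 4$ and $\frac{q+3}{2}$ points for $q\equiv 3\pmod 4$.

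\begin{theorem}[Baker et al., 1996 \cite{BEHW}, for $q\equiv 3\pmod 4$; Kiermaier and Kurz, 2009 \cite{KK}]
  \label{thm:line}
  The set $\Ps_L$ is integral, and it is maximal unless $q=9$.
\end{theorem}

\begin{proof}
  The squared distances in $\Ps_L$ are $(t-t')^2$, $t^2+1$ and $4$, where $t,t'\in S$.
  So $\Ps_L$ is integral.
  Let $a=x+yi$ be at integral distance from all points of $\Ps_L$.
  If $y=0$, then $a\in S$ by definition.
  So let $y\neq0$, and put
  \[
    f(t)=N(t-i)=t^2+1\quad\mbox{and}\quad g(t)=N(t-a)=(t-x)^2+y^2.
  \]
  It suffices to show that $f$ and $g$ are the same polynomial, since this means $a=\pm i$.

  Because of $g(t)=y^2f\bigl(\frac{t-x}{y}\bigr)$, the set of all $t\in\F_q$ with $g(t)\in\square_q$ is $x+yS$.
  By assumption it contains $S$, and it has the same size.
  Hence $x+yS=S$, that is,
  \begin{equation}
    \label{eq:fg}
    f(t)\in\square_q\iff g(t)\in\square_q\qquad\mbox{for all }t\in\F_q.
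  \end{equation}

  For $q\equiv 3\pmod 4$ neither $f$ nor $g$ has a root in $\F_q$.
  So by~(\ref{eq:fg}) the polynomial $f^m-g^m$, whose degree is less than $q$, vanishes on $\F_q$.
  Thus $f^m=g^m$, and as $f$ and $g$ are monic, $f=g$.

  For $q\equiv 1\pmod 4$ and $q>9$ consider the product
  \[
    (X-\omega Y)\cdot(X+\omega Y)\cdot\bigl(X-(x+\omega y)Y\bigr)\cdot\bigl(X-(x-\omega y)Y\bigr).
  \]
  It equals $Y^4f(X/Y)\,g(X/Y)$ for $Y\neq0$ and $X^4$ for $Y=0$, so by~(\ref{eq:fg}) it takes only square values.
  By Lemma~\ref{lemma:four} its factors are proportional in pairs.
  The first two are not proportional, so $\{x+\omega y,x-\omega y\}=\{\omega,-\omega\}$ and $f=g$.

  Finally, for $q=5$ we have $S=\{0,\pm2\}$.
  Adding up the elements on both sides of $x+yS=S$ gives $x=0$, and then $2y=\pm2$.
\end{proof}

\begin{remark}
  \begin{enumerate}[(a)]
    \item The equality $x+yS=S$ is also the starting point in \cite{BEHW,KK,BGSY}, where one goes on to study the affine maps preserving $S$.
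    \item Again the exception is necessary \cite{KK}.
    For $q=9$ we have $S=\{0,\pm1,\pm\omega\}$, and $t^2-1\in\F_3\subseteq\square_9$ for all $t\in S$.
    So the point $\omega i$ can be added to $\Ps_L$.
  \end{enumerate}
\end{remark}

\section{Conclusion}

We have proved the maximality of $\Ps_C$ and $\Ps_L$ in the full range given by Kiermaier and Kurz, using only basic facts on finite fields and the bound on the number of zeros of a polynomial.
For $q\equiv 1\pmod 4$ the two theorems are instances of the same lemma.
Its inequality $\frac23(q-3)>\frac{q-1}{2}$ holds exactly for $q>9$, which explains why there are no exceptional orders beyond $9$.

The argument does not touch the conjecture of \cite{BEHW,KK} that for $q\equiv 3\pmod 4$ no maximal integral point set has a size strictly between $\frac{q+3}{2}$ and $q$.

\begin{thebibliography}{99}

\bibitem{BEHW}
R.~D. Baker, G.~L. Ebert, J.~Hemmeter, and A.~Woldar,
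\emph{Maximal cliques in the Paley graph of square order},
J. Statist. Plann. Inference \textbf{56} (1996), 33--38.

\bibitem{Ball}
S.~Ball,
\emph{The number of directions determined by a function over a finite field},
J. Combin. Theory Ser. A \textbf{104} (2003), 341--350.

\bibitem{BBBSS}
A.~Blokhuis, S.~Ball, A.~E. Brouwer, L.~Storme, and T.~Sz\H{o}nyi,
\emph{On the number of slopes of the graph of a function defined on a finite field},
J. Combin. Theory Ser. A \textbf{86} (1999), 187--196.

\bibitem{BGSY}
A.~E. Brouwer, S.~Goryainov, L.~Shalaginov, and C.~H. Yip,
\emph{Cliques in Paley graphs of square order and in Peisert graphs},
arXiv:2503.09914.

\bibitem{Dimiev}
S.~Dimiev,
\emph{A setting for a Diophantine distance geometry},
Tensor (N.S.) \textbf{66} (2005), 275--283.

\bibitem{GKSV}
S.~Goryainov, V.~V. Kabanov, L.~Shalaginov, and A.~Valyuzhenich,
\emph{On eigenfunctions and maximal cliques of Paley graphs of square order},
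Finite Fields Appl. \textbf{52} (2018), 361--369; arXiv:1801.00438.

\bibitem{GMS}
S.~Goryainov, A.~Masley, and L.~Shalaginov,
\emph{On a correspondence between maximal cliques in Paley graphs of square order},
Discrete Math. \textbf{345} (2022), 112853; arXiv:2102.03822.

\bibitem{Hasse}
H.~Hasse,
\emph{Zur Theorie der abstrakten elliptischen Funktionenk\"orper III},
J. Reine Angew. Math. \textbf{175} (1936), 193--208.

\bibitem{KK}
M.~Kiermaier and S.~Kurz,
\emph{Maximal integral point sets in affine planes over finite fields},
Discrete Math. \textbf{309} (2009), 4564--4575; arXiv:0804.1285.
Theorem numbers refer to the version arXiv:1401.2825.

\bibitem{Redei}
L.~R\'edei,
\emph{Lacunary polynomials over finite fields},
North-Holland, Amsterdam, 1973.

\bibitem{Stepanov}
S.~A. Stepanov,
\emph{On the number of points of a hyperelliptic curve over a finite prime field},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 1171--1181.

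\end{thebibliography}

\end{document}
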